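\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\ff}[2]{{#1}^{\underline{#2}}}
\newcommand{\SH}{\mathcal{S}^{\pm}_{H}}
\newcommand{\dG}{\delta_G}
\newcommand{\cG}{\overline{\delta_G}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{frontmatter}
\title{An elementary proof of the formula for signed Hultman numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Signed Hultman numbers} count signed permutations by the number of cycles in their breakpoint graph. Grusea and Labarre deduced an explicit formula for them from results of Hanlon, Stanley and Stembridge, which rest on the theory of zonal polynomials. We give a short proof of the same formula that uses no random matrices, symmetric functions or representation theory. The generating function is the trace of a matrix indexed by perfect matchings, and an explicit change of basis makes that matrix triangular. The only results we quote are the hook length formula and the counting identity given by row insertion. The argument also proves the enumeration formula of Hanlon, Stanley and Stembridge on which the original proof relied.
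\end{abstract}
\end{frontmatter}

\section{Introduction}

Two genomes with the same genes can be compared by asking how many rearrangements are needed to turn one into the other. When each gene occurs once and its strand is known, the pair is described by a signed permutation, and much of the answer can be read off the \emph{breakpoint graph} of Bafna and Pevzner~\cite{BP}. The number of cycles in this graph bounds the reversal distance and determines the double cut-and-join distance~\cite{YAF}. Its distribution therefore tells us how far apart two unrelated genomes should be expected to lie.

Doignon and Labarre~\cite{DL} found this distribution for unsigned permutations, and B\'ona and Flynn~\cite{BF} expressed it using Stirling numbers. The signed case was solved by Grusea and Labarre~\cite{GL}. They identified the required numbers as coefficients in the moments of a real Gaussian matrix, and extracted those coefficients from a formula of Hanlon, Stanley and Stembridge~\cite{HSS}. Most of the difficulty lies in that formula, which comes from the expansion of a power sum in zonal polynomials (see Macdonald~\cite{Mac} for the theory). Later approaches lead to different expressions. Alexeev, Pologova and Alekseyev~\cite{APA} gave a recurrence that keeps track of all cycle lengths, and Morales and Vassilieva~\cite{MV} evaluated a related series bijectively, in the basis of monomial symmetric functions.

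The work closest to ours concerns the matrix that records the number of cycles in the union of two perfect matchings. Hanlon and Wales~\cite{HW} found its eigenvalues using Young symmetrisers and the decomposition of the space of matchings into irreducible representations, which goes back to Thrall~\cite{Thrall}. Zinn-Justin~\cite{ZJ} gave a compact derivation based on Young's orthogonal idempotents and the spectrum of the Jucys--Murphy elements. Curticapean, Lindzey and Nederlof~\cite{CLN} studied the matrix that records only hamiltonian unions, using zonal spherical functions. Passing from such spectra to counts of matchings is standard (see Goulden and Jackson~\cite{GJ}), so these results offer another route to the formula, again through representation theory.

In this work, we prove the formula of Grusea and Labarre directly. The point is that computing a trace requires no eigenvectors, irreducibility or orthogonality relations: a triangular form is enough. We obtain one from two explicit families of vectors. Their pairings vanish below the diagonal because of a single transposition, and are computed on the diagonal by deleting one edge. Neither the formula nor the eigenvalues are new, and the vectors are those produced by Young's row and column symmetrisers, as in~\cite{HW}. Our contribution is the resulting elementary proof.

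\section{Notations and definitions}

Throughout, $n\geq 0$ is an integer and $N=n+1$. We write $\ff{x}{m}=x(x-1)\cdots(x-m+1)$, and $[x^k]P(x)$ for the coefficient of $x^k$ in $P(x)$. Permutations are composed from right to left.

Let $\mathcal{F}_N$ be the set of the $(2N-1)!!=1\cdot 3\cdots(2N-1)$ perfect matchings of $\{0,1,\ldots,2N-1\}$. The union of two perfect matchings $\sigma$ and $\tau$ of the same set consists of disjoint cycles, where a common edge is kept twice and forms a cycle. We denote the number of these cycles by $c(\sigma\cup\tau)$, and call the pair $(\sigma,\tau)$ \emph{hamiltonian} if $c(\sigma\cup\tau)=1$. An example is the pair
\[
\dG=\{\{2i,2i+1\}\mid 0\leq i\leq n\},\qquad
\cG=\{\{2i-1,2i\}\mid 1\leq i\leq n\}\cup\{\{2n+1,0\}\}.
\]

\begin{definition}
A \emph{signed permutation} $\pi\in S_n^\pm$ is an ordering of $1,\ldots,n$ with a sign on each element. Replace each $+i$ with $2i-1,2i$ and each $-i$ with $2i,2i-1$, then put $0$ in front and $2n+1$ at the end, to obtain a list $\pi'=(\pi'_0,\ldots,\pi'_{2n+1})$. The \emph{breakpoint graph} of $\pi$ is $BG(\pi)=\delta_B(\pi)\cup\dG$, where $\delta_B(\pi)=\{\{\pi'_{2i},\pi'_{2i+1}\}\mid 0\leq i\leq n\}$.
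\end{definition}

\begin{definition}
The \emph{signed Hultman number} $\SH(n,k)$ is the number of $\pi\in S_n^\pm$ with $c(BG(\pi))=k$. We set $G(x)=\sum_k\SH(n,k)x^k$.
\end{definition}

We identify a partition $\lambda$ with its diagram, whose cell $(i,j)$ lies in the $i$th row from the top and the $j$th column from the left. The partition $2\lambda$ is obtained by doubling every part of $\lambda$.

\begin{definition}
A \emph{tableau} of shape $\mu$ is a filling of the cells of $\mu$ with distinct integers. It is \emph{even} if all its rows have even length, and \emph{standard} if its entries are $0,1,\ldots,|\mu|-1$ and increase along rows and down columns. The number of standard tableaux of shape $\mu$ is denoted by $f^\mu$.
\end{definition}

The \emph{hook length} of a cell is one plus the number of cells to its right in its row or below it in its column. We will use two textbook identities (see e.g.\ Fulton~\cite{Fulton}):
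\begin{equation}\label{eq:hook}
f^\mu=\frac{|\mu|!}{\text{product of the hook lengths of }\mu},
\end{equation}
\begin{equation}\label{eq:insert}
\sum_{\nu}f^\nu=(|\mu|+1)f^\mu,
\end{equation}
where $\nu$ ranges over the partitions obtained by adding one cell to $\mu$. The first is the hook length formula~\cite{FRT}, and the second counts the outcomes of Schensted's row insertion~\cite{Sch}.

\section{The explicit formula for $\SH(n,k)$}

We first write $G(x)$ as a trace (Lemma~\ref{lem:trace}), then put the matrices involved in triangular form (Proposition~\ref{prop:triangular}), and finally add up the diagonal entries (Theorem~\ref{thm:main}).

\subsection{Preliminaries}

For any partition $\lambda$, let
\[
F_\lambda(x)=\prod_{(i,j)\in\lambda}(x+2j-i-1).
\]
Call a partition of $N$ \emph{admissible} if it has the form $(a,b,1^{N-a-b})$, with either $a\geq b\geq 1$, or $a=N$ and $b=0$. These are the partitions that avoid the cell $(3,2)$. For them, $F_\lambda$ is the polynomial used in~\cite{GL,HSS}:
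\begin{equation}\label{eq:F}
F_\lambda(x)=2^{a-b}\,\ff{(x/2+a-1)}{a-b}\,\ff{(x+2b-2)}{N-a+b}.
\end{equation}
Indeed, the last $a-b$ cells of the first row contribute $x+2b,x+2b+2,\ldots,x+2a-2$, and the other $N-a+b$ cells contribute consecutive factors descending from $x+2b-2$. The coefficients in the formula are, in the notation of those papers,
\begin{equation}\label{eq:c}
c_\lambda(2)=\frac{(-1)^{N+a-b+1}\,2^{a-b+1}\,N\,(2a-2b+1)\,(a-1)!}
{\ff{(N+a-b+1)}{2}\,\ff{(N-a+b)}{2}\,(N-a-b)!\,(2a-1)!\,(b-1)!}
\end{equation}
if $b\geq 1$, and $c_{(N)}(2)=2^NN!/(2N)!$.

We also need the following classical count.

\begin{lemma}\label{lem:count}
The number $m_N=\sum_{\lambda\vdash N}f^{2\lambda}$ of standard even tableaux with $2N$ cells equals $|\mathcal{F}_N|$.
\end{lemma}
\begin{proof}
Consider the partitions $\nu$ of $2N-1$ with exactly one odd part. Each arises from exactly one partition with even parts by removing a cell, and from exactly one by adding a cell, and these operations produce no other partitions. Deleting the largest entry of a tableau therefore gives $m_N=\sum_\nu f^\nu$, while~\eqref{eq:insert} gives $\sum_\nu f^\nu=(2N-1)m_{N-1}$. Since $m_0=1$, we get $m_N=(2N-1)!!$.
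\end{proof}

\subsection{Expressing the generating function as a trace}

\begin{definition}
Let $A(x)$ be the matrix with rows and columns indexed by $\mathcal{F}_N$ and entries $A(x)_{\sigma,\tau}=x^{c(\sigma\cup\tau)}$. Let $H$ be its derivative at $x=0$, so that $H_{\sigma,\tau}$ is $1$ if $(\sigma,\tau)$ is hamiltonian and $0$ otherwise.
\end{definition}

The proof of the next lemma includes the characterisation of breakpoint graphs given by Grusea and Labarre~\cite{GL}.

\begin{lemma}\label{lem:trace}
We have $\tr(A(x)H^2)=(2N-1)!\,G(x)$.
\end{lemma}
\begin{proof}
Given a hamiltonian pair $(\sigma,\tau)$, walk around its cycle from $0$, starting along $\sigma$, and list the vertices as $w=(w_0,\ldots,w_{2N-1})$. This is a bijection between hamiltonian pairs and the $(2N-1)!$ orderings of the vertices with $w_0=0$.

We have $\tau=\cG$ exactly when $w$ ends with $2n+1$ and its interior consists of the $n$ pairs $\{2i-1,2i\}$, in any order and with any orientations. This says that $w=\pi'$ for a unique $\pi\in S_n^\pm$, and then $\sigma=\delta_B(\pi)$. Hence
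\[
G(x)=\sum_{\sigma\in\mathcal{F}_N}x^{c(\dG\cup\sigma)}H_{\sigma,\cG}=(A(x)H)_{\dG,\cG}.
\]
For any hamiltonian pair $(\sigma,\tau)$, the relabelling $i\mapsto w_i$ maps $(\dG,\cG)$ to $(\sigma,\tau)$ and preserves numbers of cycles, so $(A(x)H)_{\sigma,\tau}=G(x)$ as well. The trace of $A(x)H\cdot H$ is the sum of these $(2N-1)!$ entries.
\end{proof}

\subsection{Triangularising $A(x)$}

We write a matching as the product of commuting variables $z_{uv}=z_{vu}$, one for each edge $\{u,v\}$. Linear combinations of perfect matchings of a given set can then be viewed either as polynomials or as column vectors. They carry two symmetric bilinear forms: the dot product $p^\top q$, and the form defined by $\langle\sigma,\tau\rangle=x^{c(\sigma\cup\tau)}$. On $\mathcal{F}_N$, the latter is $\langle p,q\rangle=p^\top A(x)q$. Permutations of the vertices act by relabelling and preserve both forms.

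\begin{definition}
Let $T$ be an even tableau, with columns $C_1,C_2,\ldots$ read from top to bottom. We let $\rho_T$ be the sum of all perfect matchings of the entries of $T$ in which every edge lies within a row. Since $C_{2j-1}$ and $C_{2j}$ have the same height, we may also define
\[
\kappa_T=\prod_{j}\det\,(z_{uv})_{u\in C_{2j-1},\,v\in C_{2j}}.
\]
\end{definition}

For instance, if the rows of $T$ are $0\ 1\ 2\ 3$ and $4\ 5$, then
\[
\rho_T=(z_{01}z_{23}+z_{02}z_{13}+z_{03}z_{12})z_{45},\qquad
\kappa_T=(z_{01}z_{45}-z_{05}z_{14})z_{23}.
\]

\begin{lemma}\label{lem:zero}
Let $U$ and $T$ be even tableaux with the same entries. If two distinct entries share a column of $U$ and a row of $T$, then $\kappa_U^\top\rho_T=\langle\kappa_U,\rho_T\rangle=0$.
\end{lemma}
\begin{proof}
Transposing the two entries fixes $\rho_T$. It changes the sign of $\kappa_U$, because it swaps two rows or two columns of one determinant. Each pairing is therefore equal to its own negative.
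\end{proof}

The next lemma produces the eigenvalues of Hanlon and Wales~\cite{HW}. Deleting an edge as we do here is also the inductive step of Zinn-Justin~\cite[Proposition~3]{ZJ}.

\begin{lemma}\label{lem:diag}
If $T$ is a tableau of shape $2\lambda$, then $\kappa_T^\top\rho_T=1$ and $\langle\kappa_T,\rho_T\rangle=F_\lambda(x)$.
\end{lemma}
\begin{proof}
The only term of $\kappa_T$ whose edges all lie within rows is the product of the diagonal terms of the determinants, which gives the first equality.

We prove the second by induction on $|\lambda|$, both sides being $1$ for the empty tableau. Let $(i,j)$ be the last cell in the last row of $\lambda$. Let $u$ and $v$ be the entries of $T$ in cells $(i,2j-1)$ and $(i,2j)$, and let $T'$ be $T$ without these two cells. For all linear combinations $p,q$ of perfect matchings of the entries of $T'$, and every entry $w$ of $T'$, we have
\begin{equation}\label{eq:delete}
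\langle z_{uv}p,\,z_{uv}q\rangle=x\langle p,q\rangle,\qquad
\langle z_{uv}p,\,(v\ w)(z_{uv}q)\rangle=\langle p,q\rangle.
\end{equation}
It is enough to check this when $p$ and $q$ are matchings. In the first case, the two copies of $\{u,v\}$ form one additional cycle. In the second, the edge $\{w,w'\}$ of $q$ is replaced with the path $w,u,v,w'$, which leaves the number of cycles unchanged.

Put $\kappa=z_{uv}\kappa_{T'}$ and $\rho=z_{uv}\rho_{T'}$. These are the parts of $\kappa_T$ and $\rho_T$ in which $u$ is matched with $v$. Grouping all terms according to the partner of $u$ gives
\[
\kappa_T=\kappa-\sum_t(v\ t)\kappa,\qquad \rho_T=\rho+\sum_w(v\ w)\rho,
\]
where $t$ ranges over the $i-1$ entries above $v$, and $w$ over the $2j-2$ entries to the left of $u$.

We claim that the cross terms $\langle(v\ t)\kappa,(v\ w)\rho\rangle$ vanish. Since $(v\ t)(v\ w)=(v\ w)(t\ w)$, and $(t\ w)$ fixes $z_{uv}$, the second rule in~\eqref{eq:delete} yields
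\[
\langle(v\ t)\kappa,(v\ w)\rho\rangle
=\langle\kappa,(v\ w)(t\ w)\rho\rangle
=\langle\kappa_{T'},\rho_{T''}\rangle,
\]
where $T''$ is $T'$ with $t$ and $w$ exchanged. Let $s$ be the entry of $T'$ in the row of $t$ and the column of $w$; it differs from both. Then $s$ and $w$ share a column of $T'$ and a row of $T''$, so the claim follows from Lemma~\ref{lem:zero}.

The remaining terms are given by~\eqref{eq:delete} and the symmetry of the form:
\[
\langle\kappa_T,\rho_T\rangle=\bigl(x+(2j-2)-(i-1)\bigr)\langle\kappa_{T'},\rho_{T'}\rangle.
\]
The factor in front is that of the cell $(i,j)$ in $F_\lambda(x)$, which completes the induction.
\end{proof}

We combine these lemmas by means of Young's classical argument for ordering standard tableaux.

\begin{proposition}\label{prop:triangular}
There is an invertible matrix $R$, independent of $x$, such that $R^{-1}A(x)R$ is upper triangular, and its diagonal consists of $f^{2\lambda}$ copies of $F_\lambda(x)$ for each $\lambda\vdash N$.
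\end{proposition}
\begin{proof}
A standard tableau is determined by the sequence of the indices of the rows containing $0,1,2,\ldots$. Order all standard even tableaux with $2N$ cells lexicographically by this sequence. Let $K$ and $R$ be the matrices whose columns are the vectors $\kappa_T$ and $\rho_T$, respectively, in this order. Both are square, by Lemma~\ref{lem:count}.

Suppose that $U$ comes after $T$, and let $v$ be the smallest entry that lies in different rows of $U$ and $T$. If $v$ is in row $i$ of $T$, then it is in a lower row of $U$. The entry of $U$ in row $i$ and in the column of $v$ is smaller than $v$, so it also lies in row $i$ of $T$. This entry and $v$ thus share a column of $U$ and a row of $T$, and Lemma~\ref{lem:zero} applies.

Consequently, $K^\top R$ and $K^\top A(x)R$ are upper triangular. By Lemma~\ref{lem:diag}, their diagonal entries at a tableau of shape $2\lambda$ are $1$ and $F_\lambda(x)$, respectively. In particular $K$ and $R$ are invertible, and
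\[
R^{-1}A(x)R=(K^\top R)^{-1}\,(K^\top A(x)R)
\]
has the required form.
\end{proof}

\subsection{Counting signed permutations with $k$ cycles}

We can now prove the formula of Grusea and Labarre, together with a more compact form of it.

\begin{theorem}\label{thm:main}
\cite{GL} For all $n\geq 0$, with $N=n+1$, we have
\begin{equation}\label{eq:compact}
G(x)=\frac{1}{(2N-1)!}\sum_{\lambda\vdash N}f^{2\lambda}\,F'_\lambda(0)^2\,F_\lambda(x).
\end{equation}
Explicitly, for all $k$ in $\{1,2,\ldots,n+1\}$,
\begin{multline}\label{eq:main}
\SH(n,k)=\sum_\lambda c_\lambda(2)\times[x^k]F_\lambda(x)\\
\times\frac{(-1)^{n-a-b}\,2^{a-b-1}\,(2b)!\,(a-1)!\,(n-a-b+2)!}{(2b-1)\,b!},
\end{multline}
where $\lambda=(a,b,1^{n-a-b+1})$ ranges over the admissible partitions of $n+1$.
\end{theorem}
\begin{proof}
Differentiating at $x=0$ in Proposition~\ref{prop:triangular} shows that $R^{-1}HR$ is upper triangular, with diagonal entries $F'_\lambda(0)$ in the corresponding positions. Equation~\eqref{eq:compact} then follows from Lemma~\ref{lem:trace}.

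It remains to write out the coefficients. If $\lambda$ is not admissible, then the cells $(1,1)$ and $(3,2)$ each contribute a factor $x$ to $F_\lambda(x)$, so $F'_\lambda(0)=0$. For admissible $\lambda$, we check that $F'_\lambda(0)$ is the fraction in~\eqref{eq:main}, and that
\begin{equation}\label{eq:cf}
c_\lambda(2)=\frac{f^{2\lambda}F'_\lambda(0)}{(2N-1)!}.
\end{equation}
\begin{enumerate}
\item If $\lambda=(N)$, then $F'_\lambda(0)=2^{N-1}(N-1)!$ and $f^{2\lambda}=1$, which gives both assertions.

\item If $b\geq 1$, put $d=a-b$ and $r=N-a-b$. By~\eqref{eq:F},
\[
F'_\lambda(0)=2^d\,\frac{(a-1)!}{(b-1)!}\,(2b-2)!\,(-1)^{r+1}(r+1)!,
\]
which equals the fraction in~\eqref{eq:main}, since $(2b)!/((2b-1)\,b!)=2\,(2b-2)!/(b-1)!$ and $r+1=n-a-b+2$.

In $2\lambda=(2a,2b,2^r)$, the hook lengths in the first two columns are $N+d+1$ and $N+d$ in row $1$, then $N-d$ and $N-d-1$ in row $2$, and those in the lower rows have product $(r+1)!\,r!$. The other cells contribute $(2a-1)!/(2d+1)$ in row $1$ and $(2b-2)!$ in row $2$. By~\eqref{eq:hook},
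\[
\frac{f^{2\lambda}}{(2N-1)!}=\frac{2N\,(2d+1)}{\ff{(N+d+1)}{2}\,\ff{(N-d)}{2}\,(r+1)!\,r!\,(2a-1)!\,(2b-2)!}.
\]
Multiplying by $F'_\lambda(0)$ gives~\eqref{eq:c}, as $r+1$ and $N+a-b+1$ have the same parity.
\end{enumerate}
Taking the coefficient of $x^k$ in~\eqref{eq:compact} now yields~\eqref{eq:main}.
\end{proof}

As an example, take $n=2$. The partitions $(3)$, $(2,1)$ and $(1,1,1)$ have $f^{2\lambda}=1,9,5$ and $F'_\lambda(0)=8,-2,2$, respectively, so
\[
G(x)=\frac{64\,x(x+2)(x+4)+36\,x(x+2)(x-1)+20\,x(x-1)(x-2)}{120},
\]
which is $x^3+3x^2+4x$, in agreement with the table in~\cite{GL}.

\section{A simpler proof of a previous result}

The same argument proves the two-variable identity that was the input to the original proof. Hanlon, Stanley and Stembridge obtained it by evaluating one Gaussian moment in two ways~\cite[Corollary~3.6 and Theorem~5.4]{HSS}.

\begin{corollary}
\cite{HSS} For all $N\geq 1$ and every hamiltonian pair $(\sigma,\tau)$ in $\mathcal{F}_N$,
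\[
\sum_{\delta\in\mathcal{F}_N}h^{c(\sigma\cup\delta)}\ell^{c(\delta\cup\tau)}=\sum_\lambda c_\lambda(2)F_\lambda(h)F_\lambda(\ell),
\]
where $\lambda$ ranges over the admissible partitions of $N$.
\end{corollary}
\begin{proof}
The left-hand side is $(A(h)A(\ell))_{\sigma,\tau}$. As in Lemma~\ref{lem:trace}, this entry is the same for all hamiltonian pairs, so it equals $\tr(A(h)A(\ell)H)/(2N-1)!$. By Proposition~\ref{prop:triangular}, the trace is $\sum_{\lambda\vdash N}f^{2\lambda}F_\lambda(h)F_\lambda(\ell)F'_\lambda(0)$, and we conclude using~\eqref{eq:cf}.
\end{proof}

\section{Conclusions}

We obtained the formula for signed Hultman numbers as the trace of a triangular matrix. This accounts for each of its ingredients: the polynomials $F_\lambda$ are diagonal entries, the factorials in $c_\lambda(2)$ come from hook lengths, and the sum is restricted to shapes $(a,b,1^r)$ because the cell $(3,2)$ creates a double zero at $x=0$.

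Two questions remain. First, the weights $f^{2\lambda}F'_\lambda(0)^2/(2N-1)!$ in~\eqref{eq:compact} are nonnegative and, by comparing leading coefficients, sum to $1$. Is there a natural way to sample a partition with these probabilities from a random signed permutation? Second, our triangular form records the number of cycles but not their lengths. An equally elementary formula that takes lengths into account would be useful for the $k$-break distances studied by Alexeev, Pologova and Alekseyev~\cite{APA}.

\begin{thebibliography}{99}

\bibitem{APA} N. Alexeev, A. Pologova, M. A. Alekseyev, Generalized Hultman numbers and cycle structures of breakpoint graphs, arXiv:1503.05285.

\bibitem{BP} V. Bafna, P. A. Pevzner, Genome rearrangements and sorting by reversals, SIAM J. Comput. 25 (1996) 272--289.

\bibitem{BF} M. B\'ona, R. Flynn, The average number of block interchanges needed to sort a permutation and a recent result of Stanley, Inform. Process. Lett. 109 (2009) 927--931.

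\bibitem{CLN} R. Curticapean, N. Lindzey, J. Nederlof, A tight lower bound for counting Hamiltonian cycles via matrix rank, arXiv:1709.02311.

\bibitem{DL} J.-P. Doignon, A. Labarre, On Hultman numbers, J. Integer Seq. 10 (2007), Article 07.6.2.

\bibitem{FRT} J. S. Frame, G. de B. Robinson, R. M. Thrall, The hook graphs of the symmetric group, Canad. J. Math. 6 (1954) 316--324.

\bibitem{Fulton} W. Fulton, Young Tableaux, Cambridge University Press, 1997.

\bibitem{GJ} I. P. Goulden, D. M. Jackson, Maps in locally orientable surfaces, the double coset algebra, and zonal polynomials, Canad. J. Math. 48 (1996) 569--584.

\bibitem{GL} S. Grusea, A. Labarre, The distribution of cycles in breakpoint graphs of signed permutations, Discrete Appl. Math. 161 (2013) 1448--1466; arXiv:1104.3353.

\bibitem{HSS} P. J. Hanlon, R. P. Stanley, J. R. Stembridge, Some combinatorial aspects of the spectra of normally distributed random matrices, Contemp. Math. 138 (1992) 151--174.

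\bibitem{HW} P. Hanlon, D. Wales, On the decomposition of Brauer's centralizer algebras, J. Algebra 121 (1989) 409--445.

\bibitem{Mac} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{MV} A. H. Morales, E. A. Vassilieva, Bijective evaluation of the connection coefficients of the double coset algebra, arXiv:1011.5001.

\bibitem{Sch} C. Schensted, Longest increasing and decreasing subsequences, Canad. J. Math. 13 (1961) 179--191.

\bibitem{Thrall} R. M. Thrall, On symmetrized Kronecker powers and the structure of the free Lie ring, Amer. J. Math. 64 (1942) 371--388.

\bibitem{YAF} S. Yancopoulos, O. Attie, R. Friedberg, Efficient sorting of genomic permutations by translocation, inversion and block interchange, Bioinformatics 21 (2005) 3340--3346.

\bibitem{ZJ} P. Zinn-Justin, Jucys--Murphy elements and Weingarten matrices, Lett. Math. Phys. 91 (2010) 119--127; arXiv:0907.2719.

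\end{thebibliography}

\end{document}
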